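\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\s}{\mathcal S}
\newcommand{\p}[1]{\mathcal P_{#1}}

\begin{document}
\title[Finite-type invariants and free products]{Finite-type knot invariants
and the lower central series of a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Mostovoy and Stanford extended the Goussarov--Habiro theorem to every
normal subgroup $\G$ of the infinite pure braid group that is stable under
tripling strands. We give a short proof of their theorem. The alternating sum
that defines finite-type invariants is regarded as a function on the free
product of $n$ copies of $\G$. The lemma that provides inverses of knots shows
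that this function is additive on successive terms of the lower central series,
and it vanishes because a commutator of fewer than $n$ generators misses one of
the factors.
\end{abstract}

\maketitle

\section{Introduction}

The information carried by the Vassiliev invariants of bounded order can be
described without mentioning invariants. Goussarov \cite{gouss,gouss2} and
Habiro \cite{habiro} showed that two knots share these invariants exactly when
they are related by certain local modifications, and that the resulting classes
of knots form a group. Stanford \cite{stanford} found a version in which the
modifications are insertions of iterated commutators of pure braids.

The crossing change is not the only move with such a theory. Taniyama and
Yasuhara \cite{ty1,ty2} treated families of moves defined by tangles. Conant,
Mostovoy and Stanford \cite{cms} encoded a move by a normal subgroup $\G$ of the
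pure braid group $\p\infty$ on infinitely many strands. Their theorem involves
the endomorphism $\tau_0$, which shifts a braid by two strands, and the
endomorphisms $\tau_k$, $k\geq1$, which triple the $k$th strand. All the
definitions are recalled in Section~\ref{s:defs}.

\begin{thm}[{\cite[Theorem 5]{cms}}]\label{thm:main}
Suppose that $\G\subset\p\infty$ is a normal subgroup containing $\tau_k(\G)$
for every $k\geq 0$. For each $n\geq 1$,
\begin{enumerate}
\item connected sum makes the set $\K_n$ of $\gamma_n\G$-equivalence classes of
$\G$-trivial knots into an abelian group;
\item two $\G$-trivial knots have the same class in $\K_n$ if and only if every
$\G$-finite-type invariant of order less than $n$ takes the same value on them.
\end{enumerate}
\end{thm}

Invariants may take values in any abelian group. For $\G=\p\infty$ they are the
Vassiliev invariants. (The restatement of this theorem in the introduction of
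\cite{cms} allows order $n$ as well. With the indexing $\gamma_1\G=\G$ the
strict inequality is the correct one, as the case $\G=\p\infty$, $n=2$ shows.)

\medskip

The main difficulty is to prove that the class of a knot in $\K_n$ is itself an
invariant of order less than $n$. In \cite{cms}, and in the textbook account of
the classical case \cite[Chapter 12]{cdm}, this is done by a rewriting process
in the group ring, modelled on \cite{stanford}. One introduces relators, each
with a length and a degree, together with composite relators. One then chooses a
counterexample of least length and greatest degree, and controls the error terms
produced by commuting a braid through it. The proofs in \cite{habiro,ty1} rely
instead on a calculus of claspers or of band sums.

The purpose of this note is to remove that step. We use one lemma, which says
that multiplication by an element that is central modulo the equivalence acts as
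connected sum. Applied to $\G$, it gives part (1). The lemma depends only on
three linear identities, so it also holds for alternating sums of knots,
regarded as functions on the free product $\G*\dots*\G$. Applied to this group,
it reduces part (2) to the fact that fewer than $n$ letters cannot meet all $n$
factors.

Several ingredients are not new. That products of braids agree with connected
sums up to commutators, and the resulting construction of inverses, are due to
Stanford \cite[1.37--1.41]{stanford}. The idea of moving a braid sideways
through its triplings is taken from \cite[Section 3]{cms}. Alternating sums over
the maps that delete factors of a sum or product go back to the cross-effects of
Eilenberg and Mac Lane \cite{em}. What appears to be new is the application of
Stanford's principle to the free product, in Section~\ref{s:sums}. We prove all
the lemmas that we use. The only topological theorem quoted is the Markov-type
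theorem of \cite{ms}, which is already needed in \cite{cms} to know that the
relations in Theorem~\ref{thm:main} are equivalence relations.

\subsection*{Some notation}
We put $[g,h]=ghg^{-1}h^{-1}$, $\gamma_1F=F$ and
$\gamma_{m+1}F=[\gamma_mF,F]$. In a product $xy$ of braids, $x$ is drawn above
$y$. Maps defined on braids or on knots are extended linearly to formal integer
combinations.

\section{Braid closures and finite-type invariants}\label{s:defs}

\subsection{The short-circuit closure.}
The group $\p\infty$ is the union of the pure braid groups $\p N$, where strands
are added on the right. Given $x\in\p{2r+1}$, join the lower ends of its strands
in the pairs $(1,2),(3,4),\dots$ and the upper ends in the pairs
$(2,3),(4,5),\dots$, and extend the two remaining ends to infinity. The result
is a long knot $\s(x)$, oriented downwards along the first strand. Its type does
not depend on $r$, and $\s(1)$ is the unknot.

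The endomorphism $\tau_0$ of $\p\infty$ adds two straight strands on the left.
For $k\geq1$, the endomorphism $\tau_k$ replaces the $k$th strand of a braid
diagram by three parallel copies. Note that $\tau_k(x)=x$ if $x\in\p N$ and
$k>N$. If $x\in\p{2r}$, then $x$ and $\tau_0^r(z)$ lie side by side, and the
closure connects them by a single arc. Hence
\begin{equation}\label{eq:sum}
\s(\tau_0^r(z)\,x)=\s(z)\#\s(x)\qquad\text{for } x\in\p{2r},\ z\in\p\infty .
\end{equation}

Mostovoy and Stanford \cite[Theorem 2]{ms} proved that $\s$ is onto, and that
there are subgroups $H^T,H^B\subset\p\infty$ such that $\s(x)=\s(y)$ if and only
if $x=tyb$ for some $t\in H^T$ and $b\in H^B$. For such $x$, $y$ and $t$ it
follows that
\begin{equation}\label{eq:markov}
\s(ax)=\s(t^{-1}at\,y)\qquad\text{for all } a\in\Z[\p\infty].
\end{equation}

\subsection{Knots modulo a subgroup.}
Let $N$ be a normal subgroup of $\p\infty$. Knots of the form $\s(hx)$ and
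$\s(x)$, with $h\in N$ and $x\in\p\infty$, are called \emph{$N$-equivalent}.
This relation is transitive: if $\s(x)=\s(h'y)$ with $h'\in N$, then
$\s(hx)=\s(t^{-1}ht\,h'y)$ by \eqref{eq:markov}. A knot is \emph{$N$-trivial} if
it is $N$-equivalent to the unknot. Taking $y=1$ in \eqref{eq:markov} shows that
the $N$-trivial knots are exactly the knots $\s(h)$ with $h\in N$. If
$\tau_0(N)\subset N$, then connected sum respects $N$-equivalence, by
\eqref{eq:sum}.

From now on $\G$ is as in Theorem~\ref{thm:main}. Each $\gamma_n\G$ is then
normal in $\p\infty$ and stable under all the $\tau_k$. Therefore $\K_n$ is a
commutative monoid, which we write additively. Let
$$f_n\colon\G\to\K_n$$
send $x$ to the class of $\s(x)$. This map is constant on the cosets of
$\gamma_n\G$, and $f_n(1)=0$.

\subsection{Invariants of finite type.}
Let $I$ be the augmentation ideal of $\Z[\G]$, and let $\widehat I$ be the ideal
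that it generates in $\Z[\p\infty]$. A knot invariant with values in an abelian
group is \emph{$\G$-finite-type of order less than $n$} if it vanishes on
$\s(\widehat I^{\,n})$. Since $\G$ is normal, $\widehat I^{\,n}$ is spanned by
the elements $ax$ with $a\in I^n$ and $x\in\p\infty$.

\begin{lem}\label{lem:basic}
\noindent
\begin{enumerate}
\item An invariant of order less than $n$ is constant on
$\gamma_n\G$-equivalence classes.
\item Let $v$ be an invariant of $\G$-trivial knots which vanishes on
$\s((1-g_1)\cdots(1-g_n))$ for all $g_1,\dots,g_n\in\G$. Extended by zero to all
other knots, $v$ has order less than $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements $h\in\G$ with $h-1\in I^n$ form a subgroup. By induction on
$n$, the identity
$$[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}$$
shows that this subgroup contains $\gamma_n\G$. So
$\s(hx)-\s(x)\in\s(\widehat I^{\,n})$ for $h\in\gamma_n\G$.

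(2) The given products span $I^n$, so $v$ vanishes on $\s(I^n)$. Let $a\in I^n$
and $x\in\p\infty$. Every knot occurring in $\s(ax)$ is $\G$-equivalent to
$\s(x)$. If $\s(x)$ is not $\G$-trivial, then $v$ is zero on all of them.
Otherwise $\s(x)=\s(g)$ for some $g\in\G$, and \eqref{eq:markov} gives
$\s(ax)=\s(t^{-1}at\,g)\in\s(I^n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Products and connected sums.}
We begin by isolating three properties of the short-circuit closure. Let $F$ be
a group equipped with endomorphisms $\tau_0,\tau_1,\dots$ such that each element
of $F$ is fixed by $\tau_k$ for all large $k$.

\begin{defi}\label{def:cl}
A function $\varphi$ from $F$ to a commutative monoid is \emph{closure-like} if,
for all $z,x\in F$,
\begin{enumerate}
\item[(a)] $\varphi(\tau_k(z)\,x)=\varphi(\tau_{k+1}(z)\,x)$ for odd $k$;
\item[(b)] $\varphi(x\,\tau_k(z))=\varphi(x\,\tau_{k+1}(z))$ for even $k\geq0$;
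\item[(c)] $\varphi(\tau_0^r(z)\,x)=\varphi(z)+\varphi(x)$ for all sufficiently
large $r$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:slide}
The map $\s$ is closure-like, and hence so is $f_n\colon\G\to\K_n$.
\end{lem}

\begin{proof}
Property (c) is \eqref{eq:sum}. In each of the braids $\tau_k(z)$ and
$\tau_{k+1}(z)$, the strands numbered $k+1$ and $k+2$ are the two edges of a
thin band that misses the other strands, and erasing these two strands leaves
$z$.

If $k$ is odd, the closure joins the upper ends of these two strands by a cap.
In $\s(\tau_k(z)x)$ and in $\s(\tau_{k+1}(z)x)$, push this cap down the band
until it reaches the top of $x$. In both cases we obtain the same knot: the
upper ends $k+1$ and $k+2$ of $x$ are joined to each other, the other upper ends
of $x$ are attached in order to $z$, and the top of $z$ and the bottom of $x$
are closed as usual. This proves (a). If $k$ is even, the closure joins the
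lower ends of the two strands, and the same argument upside down proves (b).
\end{proof}

\begin{lem}\label{lem:key}
If $\varphi$ is closure-like and constant on the cosets of $\gamma_{m+1}F$, then
$$\varphi(zx)=\varphi(z)+\varphi(x)\qquad\text{for all } z\in\gamma_mF,\ x\in F.$$
\end{lem}

\begin{proof}
Each $\tau_k(z)$ lies in $\gamma_mF$, so it commutes with $x$ modulo
$\gamma_{m+1}F$. Thus (b) says that (a) holds for even $k$ too, and
$\varphi(\tau_k(z)x)$ is independent of $k$. Comparing a large $k$ with $k=0$
gives $\varphi(zx)=\varphi(\tau_0(z)x)$. Repeating this, we get
$\varphi(zx)=\varphi(\tau_0^r(z)x)$ for every $r$, and (c) finishes the proof.
\end{proof}

\subsection{Inverses.}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The monoid $\K_1$ has one element. Suppose that $\K_n$ is a group, and let $K$
be a $\G$-trivial knot. There is a $\G$-trivial knot $L$ such that $K\#L$ is
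$\gamma_n\G$-trivial, that is, $K\#L=\s(z)$ with $z\in\gamma_n\G$.
Lemma~\ref{lem:key}, with $F=\G$ and $m=n$, gives
$$f_{n+1}(z)+f_{n+1}(z^{-1})=f_{n+1}(1)=0 .$$
So $L\#\s(z^{-1})$ is an inverse of $K$ in $\K_{n+1}$.
\end{proof}

\subsection{Alternating sums.}\label{s:sums}
Let $F=\G*\dots*\G$ be the free product of $n$ copies of $\G$, and let $\tau_k$
act on each factor. For $J\subset\{1,\dots,n\}$, let $p_J\colon F\to\G$ be the
homomorphism which is the identity on the factors indexed by $J$ and trivial on
the others. Since $\K_n$ is now known to be an abelian group, we can define
$$\Phi\colon F\to\K_n,\qquad
\Phi(w)=\sum_{J\subset\{1,\dots,n\}}(-1)^{|J|}f_n(p_J(w)).$$
Each $p_J$ commutes with the $\tau_k$, so each $f_n\circ p_J$ is closure-like.
The conditions of Definition~\ref{def:cl} are linear in $\varphi$, so $\Phi$ is
closure-like as well.

\begin{lem}\label{lem:zero}
The function $\Phi$ is identically zero.
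\end{lem}

\begin{proof}
We show that $\Phi$ is constant on the cosets of $\gamma_mF$, for
$m=n,n-1,\dots,1$ in turn. The case $m=1$ will give $\Phi=\Phi(1)=0$. The case
$m=n$ holds because $p_J(\gamma_nF)\subset\gamma_n\G$.

Let $m<n$, and suppose that $\Phi$ is constant on the cosets of $\gamma_{m+1}F$.
By Lemma~\ref{lem:key},
\begin{equation}\label{eq:add}
\Phi(zx)=\Phi(z)+\Phi(x)\qquad\text{for } z\in\gamma_mF,\ x\in F.
\end{equation}
In particular, $\Phi$ induces a homomorphism $\gamma_mF/\gamma_{m+1}F\to\K_n$.
The commutator is multiplicative in each variable on the lower central
quotients, so $\gamma_mF/\gamma_{m+1}F$ is generated by the elements
$$c=[\dots[[u_1,u_2],u_3],\dots,u_m]$$
in which each $u_i$ belongs to one of the $n$ factors (see
\cite[Section 5.3]{mks}; for $m=1$ read $c=u_1$). As $m<n$, some factor, say the
$j$th, is not used in $c$. Then $p_J(c)=p_{J\cup\{j\}}(c)$ for every $J$, and
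the terms of $\Phi(c)$ cancel in pairs. Hence $\Phi$ vanishes on $\gamma_mF$,
and by \eqref{eq:add} it is constant on the cosets of $\gamma_mF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
One implication is Lemma~\ref{lem:basic}(1). For the other, take
$g_1,\dots,g_n\in\G$, and let $w\in F$ be the word $g_1\cdots g_n$ with $g_i$
placed in the $i$th factor. Then
$$f_n\bigl((1-g_1)\cdots(1-g_n)\bigr)=\Phi(w)=0$$
by Lemma~\ref{lem:zero}. By Lemma~\ref{lem:basic}(2), the map sending a
$\G$-trivial knot to its class in $\K_n$ extends to a $\G$-finite-type invariant
of order less than $n$. This single invariant distinguishes any two $\G$-trivial
knots that are not $\gamma_n\G$-equivalent.
\end{proof}

\end{document}
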